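\documentclass{amsart}
\usepackage{amssymb,latexsym}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}

\newcommand{\lk}{\operatorname{lk}}
\newcommand{\skel}{\operatorname{Skel}}
\newcommand{\Hr}{\widetilde{H}}

\title[The Upper Bound Theorem for singular complexes]
{Higher short $h$-vectors and the Upper Bound Theorem for singular complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Klee's Upper Bound Conjecture for all Eulerian complexes with
isolated singularities, and for all odd-dimensional Eulerian complexes whose
singular locus has dimension at most one. For a singular locus of arbitrary
dimension $\sigma$ in a $(d-1)$-dimensional complex, we prove the conjecture
once the number of vertices exceeds a bound of order $\sigma d$; Klee's
bound has order $d^2$. The proofs invert the passage from the $h$-vector of
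a complex to the sum of the $h$-vectors of its links.
\end{abstract}

\maketitle

\section{Introduction}
This note extends the Upper Bound Theorem to complexes with isolated
singularities in the missing even-dimensional case, and to complexes whose
singularities are not isolated.

We first fix terminology. All complexes are finite and simplicial, and
homology has coefficients in a fixed but arbitrary field. A pure complex is
{\em Eulerian} if all its links, the complex itself included, have the Euler
characteristic of a sphere of their dimension. Our results need only a
one-sided version of this condition. Call a pure complex $\Delta$
{\em sub-Eulerian} if
$$
(-1)^j\bigl(\chi(\lk F)-2\bigr)\leq 0
\qquad\mbox{whenever $F\in\Delta$ and } \dim\lk F=2j\geq 0 .
$$
A nonempty face $F$ is {\em singular} if $\Hr_i(\lk F)\neq 0$ for some
$i<\dim\lk F$. Let $\sigma(\Delta)$ be the largest dimension of a singular
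face, or $-1$ if there is none. Thus $\sigma=-1$ for homology manifolds, and
$\sigma\leq 0$ for complexes with {\em isolated singularities}, that is,
complexes whose vertex links are homology manifolds.

A $(d-1)$-dimensional complex $\Delta$ with $n>d$ vertices
{\em satisfies the Upper Bound Conjecture} (UBC) if
$f_i(\Delta)\leq f_i(C_d(n))$ for all $i\leq d-1$, where $C_d(n)$ is the
cyclic polytope. In 1964 Klee \cite{Klee1} conjectured that every Eulerian
complex satisfies the UBC, and he proved this when $n$ exceeds a quadratic
function of $d$. The UBC was established for polytopes by McMullen
\cite{McM}, for spheres by Stanley \cite{St1}, and for Eulerian homology
manifolds by Novik \cite{N}. Much less has been published on singular
complexes. Hersh and Novik \cite{HN} settled the case of isolated
singularities in odd dimensions. Novik and Swartz \cite{NS} obtained upper
bounds, in even dimensions as well, for isolated singularities that are also
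homologically isolated, assuming $n\geq 3d-4$. See \cite{N2} for a survey.

Our first theorem has no hypothesis on $n$ beyond $n>d$.

\begin{theorem}\label{main}
Let $\Delta$ be a sub-Eulerian complex, other than a simplex, and let
$k\geq1$. Suppose that either $\dim\Delta=2k$ and $\sigma(\Delta)\leq 0$, or
$\dim\Delta=2k+1$ and $\sigma(\Delta)\leq 1$. Then $\Delta$ satisfies the
UBC. In particular, Klee's conjecture holds for all Eulerian complexes with
isolated singularities.
\end{theorem}

The second theorem allows arbitrary singularities. It replaces Klee's
quadratic bound by one that is linear in the dimension for each fixed
$\sigma$.

\begin{theorem}\label{general}
Let $\Delta$ be a sub-Eulerian complex with $n$ vertices, other than a
simplex, let $\sigma=\sigma(\Delta)$, and let $k\geq 1$. Then $\Delta$
satisfies the UBC in each of the following cases:
\begin{itemize}
\item[(i)] $\dim\Delta=2k$, and $n\geq(\sigma+3)(k+2)-1$ or
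$n\leq 3k+2-\sigma$;
\item[(ii)] $\dim\Delta=2k+1$, and $n\geq(\sigma+2)(k+2)$ or
$n\leq 3k+4-\sigma$.
\end{itemize}
\end{theorem}

These theorems do not settle Klee's conjecture in full. When $\sigma$ is
larger than in Theorem~\ref{main}, they leave the values of $n$ between the
two bounds untreated.

The same method extends Stanley's inequalities for the $h$-numbers of
Cohen--Macaulay complexes, with no assumption on Euler characteristics.

\begin{theorem}\label{hthm}
Let $\Delta$ be a pure $(d-1)$-dimensional complex with $n$ vertices, and let
$1\leq s\leq d/2$. If $\sigma(\Delta)\leq s-2$ and $n\geq d+s(d-s)$, then
$$
h_l(\Delta)\leq\binom{n-d+l-1}{l}\qquad\mbox{for } 0\leq l\leq d .
$$
\end{theorem}

Hersh and Novik work with the short $h$-vector, the sum of the $h$-vectors of
the vertex links. To get past the singular locus we sum over links of larger
faces. Bounding these sums term by term no longer gives a sharp result, since
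the corresponding links in the cyclic polytope are in general not neighborly.
We use instead that the sums, suitably normalized, form a {\em monotone}
sequence. The $h$-numbers are recovered from this sequence by alternating
sums, whose signs can then be determined.

Section~\ref{short} develops this inversion. Section~\ref{proofs} contains
the proofs of the three theorems. Section~\ref{remarks} relates them to
Klee's theorem and to a question from \cite{HN}, and discusses the limits of
the method.

\section{Higher short $h$-vectors}\label{short}
Fix integers $n>d\geq 1$ and put
$$
m=n-d,\qquad b_i=\binom{m+i-1}{i},
$$
so that $(i+1)b_{i+1}=(m+i)b_i$. It is convenient to let a complex live on an
$n$-element {\em ground set} $V$, not all of whose elements need be vertices.
The $f$- and $h$-numbers of a $(d-1)$-dimensional complex are related by
\begin{equation}\label{fh}
h_p=\sum_{j=0}^p(-1)^{p-j}\binom{d-j}{p-j}f_{j-1},\qquad
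f_{j-1}=\sum_{p=0}^j\binom{d-p}{j-p}h_p .
\end{equation}

\begin{definition}
Let $\Delta$ be a pure $(d-1)$-dimensional complex and let $0\leq t\leq d$.
The short $h$-vector of order $t$ is
$$
\widetilde h^{(t)}(\Delta)=\sum_{F\in\Delta,\ |F|=t}h(\lk F).
$$
\end{definition}

For $t=1$ this is the vector of \cite{HN}; such sums for larger $t$ were
considered by Swartz \cite{Sw}. We normalize them as follows. For a real
sequence $x=(x_0,\ldots,x_d)$ and $0\leq t\leq p\leq d$, set
$$
\delta^t_p(x)=\frac1{b_{p-t}}\sum_{j=t}^p(-1)^{p-j}
\binom{d-j}{p-j}\binom{n-t}{j-t}x_j .
$$
For fixed $t$, the map $(x_t,\ldots,x_d)\mapsto(\delta^t_t,\ldots,\delta^t_d)$
is linear, triangular and invertible, and $\delta^t_t(x)=x_t$.

Let $x(\Delta)$ be the sequence with $x_j=1-f_{j-1}(\Delta)/\binom nj$, the
proportion of nonfaces among the $j$-subsets of $V$. It starts with $x_0=0$,
and it is nondecreasing because $(j+1)f_j\leq(n-j)f_{j-1}$.

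\begin{lemma}\label{identities}
\begin{itemize}
\item[(i)] If $x_j=1$ for all $j\geq t$, then $\delta^t_p(x)=1$ for all
$p\geq t$. If $\Delta$ is pure of dimension $d-1$, then
$$
\delta^t_p(x(\Delta))=
1-\frac{\widetilde h^{(t)}_{p-t}(\Delta)}{\binom nt b_{p-t}} .
$$
In particular, $h_l(\Delta)\leq b_l$ if and only if
$\delta^0_l(x(\Delta))\geq0$.
\item[(ii)] For $2\leq p\leq d$, the number $\delta^2_p(x)$ is a convex
combination of $\delta^1_p(x)$ and $\delta^1_{p-1}(x)$:
$$
(n-1)\delta^2_p(x)=(m+p-2)\delta^1_p(x)+(d-p+1)\delta^1_{p-1}(x).
$$
\item[(iii)] Let $1\leq t\leq l\leq d$, and suppose that $x_j=0$ for $j<t$.
Then
$$
\delta^0_l(x)=c\sum_{e=0}^{l-t}(-1)^eT_e\,\delta^t_{l-e}(x),
$$
where $c>0$ does not depend on $x$, and
$$
T_e=(m+l-t-1-e)!\,(t-1+e)!\binom{d-l+e}{e}.
$$
\end{itemize}
\end{lemma}

\begin{proof}
(i) If $x_j=1$ for $j\geq t$, then $b_{p-t}\delta^t_p(x)$ is the coefficient
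of $z^{p-t}$ in
$$
\sum_{j=t}^n\binom{n-t}{j-t}z^{j-t}(1-z)^{d-j}=(1-z)^{-m},
$$
and this coefficient is $b_{p-t}$. The second assertion follows from the
first, from (\ref{fh}) applied to the links, and from
$$
\sum_{F\in\Delta,\ |F|=t}f_{j-t-1}(\lk F)=\binom jt f_{j-1}(\Delta)
=\binom nt\binom{n-t}{j-t}(1-x_j).
$$

(ii) This is a normalized form of an identity of McMullen \cite{McM}. After
multiplication by $b_{p-2}$, the coefficient of $(-1)^{p-j}x_j$ on the right
is
$$
\binom{n-1}{j-1}\binom{d-j}{p-j}\bigl((p-1)-(p-j)\bigr)
=(n-1)\binom{n-2}{j-2}\binom{d-j}{p-j},
$$
as it is on the left.

(iii) By the inversion (\ref{fh}), for $j\geq t$ we have
$$
\binom nj x_j=\binom nt\binom jt^{-1}
\sum_{p=t}^j\binom{d-p}{j-p}b_{p-t}\,\delta^t_p(x).
$$
Substitute this into the definition of $\delta^0_l$, and use
$\binom{d-j}{l-j}\binom{d-p}{j-p}=\binom{d-p}{e}\binom{e}{j-p}$, where
$e=l-p$. The coefficient of $\delta^t_p(x)$ in $b_l\delta^0_l(x)$ is then
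$$
\binom nt b_{p-t}\binom{d-p}{e}
\sum_{j=p}^l(-1)^{l-j}\binom{e}{j-p}\binom jt^{-1}.
$$
Since $\binom jt^{-1}=t\int_0^1z^{j-t}(1-z)^{t-1}dz$, the last sum equals
$$
t\int_0^1z^{p-t}(z-1)^e(1-z)^{t-1}dz
=(-1)^e\,\frac{t\,(p-t)!\,(t-1+e)!}{l!}.
$$
Finally, $(p-t)!\,b_{p-t}=(m+l-t-1-e)!/(m-1)!$.
\end{proof}

For $t=1$, the integral in part (iii) appears in \cite[Section 4]{HN}, where
the alternation of signs is noted as an obstacle. The next lemma shows that
monotonicity overcomes it.

\begin{lemma}\label{positive}
Let $1\leq t\leq r\leq l\leq d$. Suppose that $x_j=0$ for $j<r$ and that
$$
0\leq\delta^t_r(x)\leq\delta^t_{r+1}(x)\leq\cdots\leq\delta^t_l(x).
$$
Then $\delta^0_l(x)\geq0$ under either of the following conditions:
\begin{itemize}
\item[(a)] for all $0\leq e<l-r$,
\begin{equation}\label{ratio}
(e+t)(d-l+1+e)\leq(e+1)(m+l-1-t-e);
\end{equation}
\item[(b)] $t=1$ and $n\geq 2d-l+1$.
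\end{itemize}
\end{lemma}

\begin{proof}
We have $\delta^t_p(x)=0$ for $p<r$. By Lemma~\ref{identities}(iii) and
summation by parts, it suffices to show that $S_E=\sum_{e=0}^E(-1)^eT_e$ is
nonnegative for $0\leq E\leq l-r$. Inequality (\ref{ratio}) says that
$T_{e+1}\leq T_e$, which settles case (a).

In case (b), $T_e$ is a fixed positive multiple of
$$
\frac{n}{n-1}\binom{n-2}{d-l+e}^{-1}
=\binom{n-1}{d-l+e}^{-1}+\binom{n-1}{d-l+e+1}^{-1}.
$$
Hence $S_E$ is a positive multiple of
$$
\binom{n-1}{d-l}^{-1}+(-1)^E\binom{n-1}{d-l+E+1}^{-1}.
$$
This is nonnegative, because $d-l\leq d-l+E+1\leq d\leq (n-1)-(d-l)$.
\end{proof}

\section{The proofs of the Upper Bound Theorems}\label{proofs}
We need several facts about face rings. A sequence is an {\em $M$-vector} if
it counts by degree the monomials in a nonempty set closed under taking
divisors. A pure complex $K$ satisfies {\em Serre's condition} $(S_r)$ if
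$\Hr_i(\lk F)=0$ for all faces $F$, including the empty face, and all
$i<\min(r-1,\dim\lk F)$. It is {\em Cohen--Macaulay} if it satisfies $(S_r)$
for all $r$. Thus, for $s\geq1$, we have $\sigma(K)\leq s-2$ exactly when the
links of all faces with at least $s$ vertices are Cohen--Macaulay. This
property and $(S_r)$ both pass to skeleta.

Let $K$ be pure of dimension $D-1$, with reduced Betti numbers $\beta_j$.
\begin{itemize}
\item[(A)] (Stanley \cite{St1,St2}) If $K$ is Cohen--Macaulay, then $h(K)$ is
an $M$-vector.
\item[(B)] (Murai and Terai \cite{MT}) If $K$ satisfies $(S_r)$ and
$r\leq D$, then $(h_0,\ldots,h_r)$ is an $M$-vector.
\item[(C)] (Schenzel \cite{Sch}) If $K$ is Buchsbaum, that is, if
$\sigma(K)=-1$, then the numbers
$$
h'_i=h_i+\binom Di\sum_{j=0}^{i-2}(-1)^{i-j}\beta_j\qquad(0\leq i\leq D)
$$
form the Hilbert function of an Artinian reduction of the face ring, and hence
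an $M$-vector.
\end{itemize}
We use only one property of $M$-vectors: if $(a_0,a_1,\ldots)$ is an
$M$-vector with $a_1\leq m$, then
\begin{equation}\label{mono}
1=a_0/b_0\geq a_1/b_1\geq a_2/b_2\geq\cdots .
\end{equation}
To see this, view the monomials as monomials in $m$ variables $X_q$, and
weight each pair $(\mu,X_q\mu)$ of members of the set by the exponent of
$X_q$ in $X_q\mu$. Adding the weights over all pairs with $\deg\mu=i$ in two
ways gives $(i+1)a_{i+1}\leq(m+i)a_i$.

\begin{lemma}\label{criterion}
Let $\Delta$ be a pure $(d-1)$-dimensional complex on an $n$-element ground
set, with $\sigma(\Delta)\leq s-2$, and let $1\leq l\leq d$. If
{\rm(\ref{ratio})} holds for all $1\leq t\leq s$ and $0\leq e<l-t$, then
$h_l(\Delta)\leq b_l$.
\end{lemma}

\begin{proof}
Put $x=x(\Delta)$ and $q=\min(s,l)$. The numbers $\delta^q_p(x)$,
$q\leq p\leq l$, are nondecreasing in $p$. This is trivial if $q=l$, and
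otherwise it follows from (A), (\ref{mono}) and Lemma~\ref{identities}(i),
since every link has $h_1\leq m$.

Let $\mathbf 1_t$ be the sequence that equals $0$ for $j<t$ and $1$ for
$j\geq t$, and write
$$
x=\sum_{t=1}^{q-1}(x_t-x_{t-1})\mathbf 1_t+x' .
$$
The coefficients $x_t-x_{t-1}$ are nonnegative, and
$\delta^t_p(\mathbf 1_t)=1$ for all $p\geq t$. The sequence $x'$ vanishes for
$j<q$. The numbers $\delta^q_p(x')=\delta^q_p(x)-x_{q-1}$ are nondecreasing
for $q\leq p\leq l$, and the first of them is $x_q-x_{q-1}\geq0$. So
Lemma~\ref{positive}(a) applies to every summand, and $\delta^0_l(x)\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hthm}]
For $t\leq s\leq d/2$ we have $m\geq s(d-s)\geq t(d-t)$. If $0\leq e<l-t$,
then
$$
(e+t)(d-l+1+e)\leq(e+1)\,t\,(d-t)\leq(e+1)(m+l-1-t-e).
$$
Now apply Lemma~\ref{criterion}.
\end{proof}

When $n$ is small, the numbers $T_e$ need not decrease. We compensate with the
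fact that a complex with few vertices has no homology in low degrees. For
manifolds this principle is due to Brehm and K\"uhnel \cite{BK}.

\begin{lemma}\label{few}
Let $\Delta$ be a pure $(d-1)$-dimensional complex on an $n$-element ground
set $V$, with $\sigma(\Delta)\leq s-2$. Then $\Hr_i(\lk F)=0$ for all faces
$F$ with $|F|<s$ and all $i\leq 2d-n-s$. Consequently, $\Delta$ satisfies
$(S_r)$ for $r\leq 2d-n-s+2$.
\end{lemma}

\begin{proof}
We begin with a standard observation. Let $A_w$ $(w\in W)$ be a nonempty
finite family of subcomplexes of a complex $K$. If
$$
H_{i+|G|-1}\Bigl(K,\bigcup_{w\in G}A_w\Bigr)=0
\quad\mbox{for all nonempty } G\subseteq W,
$$
then $H_i(K,\bigcap_wA_w)=0$. Indeed, choose $v\in W$ and put
$B=\bigcap_{w\neq v}A_w$. Since $A_v\cup B=\bigcap_{w\neq v}(A_v\cup A_w)$,
induction on $|W|$ shows that the outer terms vanish in the Mayer--Vietoris
sequence
$$
H_{i+1}(K,A_v\cup B)\to H_i(K,A_v\cap B)\to H_i(K,A_v)\oplus H_i(K,B).
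$$

We may assume $s\leq d$, since otherwise $2d-n-s\leq-2$. We use downward
induction on $|F|$. Let $K=\lk F$, let $H$ be a facet of $K$, and let
$W=V\setminus(F\cup H)$, so that $H\neq\emptyset$ and $|W|=m$. Let $A_w$
consist of the faces of $K$ that do not contain $w$. The intersection of all
the $A_w$ is the simplex $H$, so $H_i(K,\bigcap_wA_w)\cong\Hr_i(K)$.

The group $H_{i+|G|-1}(K,\bigcup_{w\in G}A_w)$ is zero if $G\notin K$, and it
is isomorphic to $\Hr_{i-1}(\lk(F\cup G))$ if $G\in K$. If $|F\cup G|<s$, the
latter group vanishes by induction. Otherwise $\lk(F\cup G)$ is
Cohen--Macaulay of dimension at least $d-1-(s-1)-m=2d-n-s>i-1$, and the group
vanishes again.
\end{proof}

Next we identify the inequalities that imply the UBC. For a complex $\Delta$
of dimension $2k$, put $f_\Delta(z)=\sum_jf_{j-1}(\Delta)z^j$, and for
$0\leq l\leq k$ let
$$
u_l(\Delta)=h_l(\skel_{2l-1}\Delta)
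=\sum_{j=0}^l(-1)^{l-j}\binom{2l-j}{l-j}f_{j-1}(\Delta),
$$
where $\skel_i$ denotes the $i$-dimensional skeleton. Equivalently,
$u_l(\Delta)$ is the coefficient of $z^l$ in $f_\Delta(z)(1+z)^{-l-1}$. The
equality case of the next lemma is a form of the Dehn--Sommerville relations
\cite{Klee2}.

\begin{lemma}\label{DS}
If $\Delta$ is a sub-Eulerian complex of dimension $2k$, then
$$
f_\Delta(z)\leq(1+2z)\sum_{l=0}^ku_l(\Delta)\,z^l(1+z)^l
$$
coefficientwise. Equality holds if $\Delta$ is Eulerian.
\end{lemma}

\begin{proof}
Put $y=z(1+z)$. The polynomials fixed by the substitution $z\mapsto-1-z$ are
the polynomials in $y$, and those that change sign are their products with
$1+2z$. Write
$$
f_\Delta(z)+f_\Delta(-1-z)=\sum_{a=0}^k(-1)^{k-a}\varepsilon_a(\Delta)\,y^a,
\qquad\varepsilon_{k+1}(\Delta)=0 .
$$
We claim that all $\varepsilon_a(\Delta)$ are nonnegative, and that they
vanish if $\Delta$ is Eulerian. For $a=0$ this is part of the hypothesis,
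because $\varepsilon_0(\Delta)=(-1)^k(2-\chi(\Delta))$. For the remaining
values, differentiate twice with respect to $z$, using
$$
f_\Delta''=2\sum_{F\in\Delta,\ |F|=2}f_{\lk F},\qquad
(y^a)''=a(4a-2)y^{a-1}+a(a-1)y^{a-2}.
$$
Comparison of the coefficients of $y^{a-1}$ gives, for $1\leq a\leq k$,
$$
a(4a-2)\,\varepsilon_a(\Delta)=a(a+1)\,\varepsilon_{a+1}(\Delta)
+2\sum_{F\in\Delta,\ |F|=2}\varepsilon_{a-1}(\lk F).
$$
Links inherit the hypothesis, so the claim follows by induction on $k$ and
downward induction on $a$.

The polynomial
$$
P_j(z)=(2j+1)\binom{2j}{j}\int_0^zw^j(1+w)^j\,dw
$$
has degree $2j+1$ and nonnegative coefficients, and it is divisible by
$z^{j+1}$. The sum $P_j(z)+P_j(-1-z)$ has derivative zero, so it equals
$P_j(-1)=(-1)^{j+1}$. Therefore
$$
g(z)=f_\Delta(z)+\sum_{a=0}^k\varepsilon_a(\Delta)\,y^aP_{k-a}(z)
$$
satisfies $g(-1-z)=-g(z)$, and so $g=(1+2z)\sum_{l=0}^k\gamma_ly^l$ for some
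numbers $\gamma_l$. Since $dy=(1+2z)\,dz$, the number $\gamma_l$ is the
residue of $g\,y^{-l-1}dz$ at $z=0$. This is the coefficient of $z^l$ in
$g(z)(1+z)^{-l-1}$. As $g\equiv f_\Delta$ modulo $z^{k+1}$, we obtain
$\gamma_l=u_l(\Delta)$. By the claim, $f_\Delta\leq g$ coefficientwise, with
equality in the Eulerian case.
\end{proof}

The following proposition is the main step.

\begin{proposition}\label{key}
Let $\Delta$ be a pure $2k$-dimensional complex on a ground set with
$n\geq2k+2$ elements, and let $\sigma(\Delta)\leq s-2$. Then
$$
u_l(\Delta)\leq\binom{n-l-1}{l}\qquad\mbox{for }1\leq l\leq k
$$
in each of the following cases:
\begin{itemize}
\item[(a)] $n\leq 3k+4-s$;
\item[(b)] $s\geq3$ and $n\geq(s+1)(k+2)-1$;
\item[(c)] $s=2$ and $n$ is arbitrary.
\end{itemize}
\end{proposition}

\begin{proof}
Fix $l$ and let $\Gamma=\skel_{2l-1}\Delta$. We use the notation of
Section~\ref{short} for $\Gamma$, so that $d=2l$, $m=n-2l$ and
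$b_l=\binom{n-l-1}{l}$. We must show that $h_l(\Gamma)\leq b_l$. Inequality
(\ref{ratio}) now reads
\begin{equation}\label{ratio2}
(e+t)(l+1+e)\leq(e+1)(n-l-1-t-e).
\end{equation}

(a) By Lemma~\ref{few}, $\Delta$ satisfies $(S_r)$ for $r\leq4k+4-n-s$, and
this number is at least $k$. So $\Gamma$ satisfies $(S_l)$, and the result
follows from (B) and (\ref{mono}).

(b) Let $1\leq t\leq s$ and $0\leq e<l-t$. Since $n-l-1\geq s(l+2)$, the
right side of (\ref{ratio2}) minus the left side is at least
$$
(e+1)\bigl(s(l+1)-e\bigr)-(e+s)(l+1+e)=e\bigl((s-1)l-2e-2\bigr)\geq0 .
$$
Hence Lemma~\ref{criterion} applies to $\Gamma$.

(c) If $n\leq3l+2$, then $4k+2-n\geq l$, and we conclude as in (a). Assume
from now on that $n\geq3l+3$. Put $x=x(\Gamma)$ and
$$
r=\min\bigl(l,\ \max(2,\,4l+4-n)\bigr).
$$
We claim that
\begin{equation}\label{early}
0\leq\delta^1_1(x)\leq\cdots\leq\delta^1_r(x).
\end{equation}
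We have $\delta^1_1(x)=x_1\geq0$. By Lemma~\ref{identities}(i), it remains to
show that $h_i(L)/b_i$ is nonincreasing for $0\leq i\leq r-1$, for every
vertex link $L$ of $\Gamma$. If $r\leq2$, this holds because $h_1(L)\leq m$.
If $r\geq3$, then $r-4\leq4l-n\leq4k-n$. Lemma~\ref{few} shows that the vertex
links of $\Delta$ have no reduced homology in degrees at most $r-4$. The same
is true of $L$, since $r-4<2l-2=\dim L$. As $L$ is Buchsbaum, (C) gives
$h_i(L)=h'_i(L)$ for $i\leq r-2$ and $h_{r-1}(L)\leq h'_{r-1}(L)$. Now
(\ref{mono}), applied to $h'(L)$, proves the claim.

If $r=l$, then Lemma~\ref{positive}(b) finishes the proof, because
$n\geq3l+1$. Suppose that $r<l$. Then $r\geq2$ and $r\geq4l+4-n$, so that
$$
w:=n-3l-5\geq0 .
$$
We split $x$ into two parts, one controlled by vertex links and the other by
edge links. Let $x'$ be the sequence determined by $x'_0=0$ and
$$
\delta^1_p(x')=\delta^1_{\min(p,\,r-1)}(x)\qquad(1\leq p\leq 2l),
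$$
and let $x''=x-x'$. By (\ref{early}) and Lemma~\ref{positive}(b), we have
$\delta^0_l(x')\geq0$.

By triangularity, $x''_j=0$ for $j<r$. Lemma~\ref{identities}(ii), applied to
$x'$, gives
$$
\delta^2_p(x'')=\delta^2_p(x)-\delta^1_{r-1}(x)\qquad\mbox{for }p\geq r .
$$
These numbers are nondecreasing in $p$ by (A) and (\ref{mono}), since the edge
links of $\Gamma$ are Cohen--Macaulay. The first of them is nonnegative,
because $\delta^2_r(x)$ is a convex combination of $\delta^1_{r-1}(x)$ and
$\delta^1_r(x)$, and $\delta^1_r(x)\geq\delta^1_{r-1}(x)$.

It remains to check (\ref{ratio2}) for $t=2$ and $0\leq e\leq l-r-1$. The
right side minus the left side equals
$$
w+e\,(l+w-2-2e).
$$
From $r\geq2$ we get $e\leq l-3$, and from $r\geq4l+4-n$ we get $e\leq w$.
Thus $2e\leq l+w-3$, and the difference is nonnegative.
Lemma~\ref{positive}(a) now yields $\delta^0_l(x'')\geq0$. Therefore
$\delta^0_l(x)\geq0$, as required.
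\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{general}]
First let $\dim\Delta=2k$. We prove the bounds more generally with $n$ the
size of a ground set. Proposition~\ref{key} applies, with $s=2$ if
$\sigma(\Delta)\leq0$ and with $s=\sigma(\Delta)+2$ otherwise. The boundary
complex of $C_{2k+1}(n)$ is Eulerian and contains all sets of at most $k$
vertices. By Lemma~\ref{identities}(i), its numbers $u_l$ are therefore equal
to $\binom{n-l-1}{l}$. Lemma~\ref{DS} gives
$f_i(\Delta)\leq f_i(C_{2k+1}(n))$ for all $i\leq 2k$.

Now let $\dim\Delta=2k+1$. Here we sum over vertex links, as in \cite{HN}.
Each link $\lk v$ is a sub-Eulerian complex of dimension $2k$ on a ground set
of size $n-1$, and $\sigma(\lk v)\leq\max(\sigma(\Delta)-1,-1)$. So
Proposition~\ref{key} applies to $\lk v$, with $s=2$ if $\sigma(\Delta)\leq1$
and with $s=\sigma(\Delta)+1$ otherwise. As above, the face numbers of
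$\lk v$ are at most those of $C_{2k+1}(n-1)$.

Every vertex link of $C_{2k+2}(n)$ is a $2k$-sphere on $n-1$ vertices that
contains all $k$-sets. By Lemma~\ref{DS}, it has the same face numbers as
$C_{2k+1}(n-1)$. Hence
$$
(i+1)f_i(\Delta)=\sum_vf_{i-1}(\lk v)\leq n\,f_{i-1}(C_{2k+1}(n-1))
=(i+1)f_i(C_{2k+2}(n))
$$
for all $i\leq 2k+1$.
\end{proof}

\section{Additional remarks and results}\label{remarks}
\paragraph{\bf 1.} {\bf Klee's theorem.}
Let $k\geq4$, and take $s=k-1$ in Proposition~\ref{key}(b). The only
consequence of the Cohen--Macaulay property then used in
Lemma~\ref{criterion} is $h_1(\lk F)\leq m$, which holds in every pure
complex. So, whatever its singularities, a sub-Eulerian complex satisfies the
UBC if it has dimension $2k$ and $n\geq k^2+2k-1$, or dimension $2k+1$ and
$n\geq k^2+2k$. For Eulerian complexes this is Klee's theorem \cite{Klee1},
and in this extreme case Lemma~\ref{positive}(a) amounts to his pairing of
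consecutive terms of an alternating sum. Theorem~\ref{general} thus
interpolates between the theorems of Klee and of Hersh and Novik.

\medskip
\paragraph{\bf 2.} {\bf Conditions on Betti numbers.}
Theorem~\ref{main} contains the results of \cite{HN} whose hypotheses are
stated in terms of the Euler characteristics of vertex links. That paper also
allows links that are oriented homology manifolds satisfying an inequality
between Betti numbers. Such links need not be sub-Eulerian, and we do not
treat them here.

\medskip
\paragraph{\bf 3.} {\bf A question on $h$-vectors.}
Hersh and Novik \cite[Section 4]{HN} ask whether the complexes in their
theorem satisfy $h_l(\Delta)\leq h_l(C_d(n))$ for $l\leq d/2$.
Theorem~\ref{hthm} with $s=2$ gives a positive answer when $n\geq3d-4$, for
every complex with isolated singularities. The same bound on $n$ occurs in
\cite{NS}. Lemma~\ref{few} and (B) give a positive answer for $h_l$ when
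$n\leq2d-l$. We do not settle the question in between.

\medskip
\paragraph{\bf 4.} {\bf Limits of the method.}
Let $d=2l$ and $s\leq l-1$. A sequence $x$ with $x_j=0$ for $j<l-1$ and
$\delta^s_{l-1}(x)=\delta^s_l(x)=1$ has $\delta^0_l(x)=c\,(T_0-T_1)$. This is
negative exactly when $n<(s+1)(l+2)-1$. So the bound in
Proposition~\ref{key}(b) is the best that follows from the monotonicity of
$\delta^s$ alone.

Moreover, the hypotheses of Theorem~\ref{hthm} cannot be replaced by the
Eulerian condition.

\begin{proposition}
There is a $15$-dimensional Eulerian complex $\Delta$ with $27$ vertices such
that $h_4(\Delta)>h_4(C_{16}(27))$.
\end{proposition}

\begin{proof}
Let $X_1,X_2,X_3$ be the boundaries of three disjoint simplices with $9$
vertices each, and put
$$
\Delta=(X_1*X_2)\cup(X_1*X_3)\cup(X_2*X_3).
$$
A pure odd-dimensional complex is Eulerian exactly when its indicator function
$\phi$ satisfies $\sum_{G\supseteq F}(-1)^{|G|}\phi(G)=\phi(F)$ for all sets
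$F$. This condition is linear, and it holds for the odd-dimensional spheres
$X_i*X_j$, $X_i$ and $\{\emptyset\}$. By inclusion--exclusion it holds for
$\Delta$.

The nonfaces with at most four elements are the sets that meet all three
$X_i$. There are $9^3$ of size three and $3\cdot9^2\binom92=12\cdot9^3$ of
size four. By (\ref{fh}),
$$
h_4(\Delta)-h_4(C_{16}(27))=13\cdot9^3-12\cdot9^3>0 .\qedhere
$$
\end{proof}

\end{document}
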